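\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\begin{document}

\title{PIR Array Codes with Asymptotically\\ Optimal Storage Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-PIR array code distributes a database over $m$ servers so that each part of the database can be recovered by $k$ disjoint sets of servers. These codes were introduced by Fazeli, Vardy and Yaakobi to reduce the storage needed for Private Information Retrieval (PIR). Blackburn and Etzion determined how large the virtual server rate $k/m$ can be when the total storage is unrestricted, and left open the case of low storage overhead.

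In this paper we settle this case asymptotically, including the leading constant. Over any finite field, and with no restriction on the number of cells in a server, the optimal storage overhead is $k^{(1+o(1))k/m}$ whenever $k$ and $m/k$ tend to infinity. So the best virtual server rate at a fixed storage overhead $\sigma>1$ is $(1+o(1))\ln\sigma/\ln k$. When each server stores a fraction $1/s$ of the database, $(1+o(1))k\ln k$ redundant servers suffice for every~$s$, and this is optimal when $s/(k\ln k)\to\infty$. In contrast, binary linear codes with one cell per server need $\Omega(\sqrt{s})$ redundant servers already for $k=3$. The codes consist of Reed--Solomon codewords, together with parity cells that are shared by many codewords.

The same construction gives batch array codes with storage overhead $1+\varepsilon$ on $O(k\log k)$ servers. It also gives locally decodable codes of length $m$ over a large alphabet that have rate close to~$1$, tolerate a constant fraction of errors, and use $O(\log m)$ queries. Both orders of magnitude are optimal for linear codes.
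\end{abstract}

\section{Introduction}

In a $k$-server Private Information Retrieval (PIR) protocol~\cite{CGKS}, a user obtains an item from a database held by $k$ servers, and no single server learns which item it was. Larger values of $k$ allow protocols with less communication. But when every server holds a copy of the database, the storage grows by a factor of $k$. Fazeli, Vardy and Yaakobi~\cite{FVY} showed that most of this cost can be avoided: a linear $k$-server protocol can be emulated by $m>k$ servers that hold coded data. The aim of this paper is to determine how much storage is needed for given $m$ and $k$.

We begin with the definitions. Let $\F$ be a finite field. The database is divided into \emph{parts} $x_1,\ldots,x_p$, which are regarded as a basis of a vector space over $\F$. In a \emph{$[t\times m,p]$ array code} there are $m$ \emph{servers} with $t$ \emph{cells} each, and every cell holds a linear combination of the parts. A set of servers \emph{recovers} a vector if the vector lies in the span of their cells. The code is a \emph{$k$-PIR array code} if every part is recovered by each of $k$ pairwise disjoint sets of servers. For example, three servers holding $x_1$, $x_2$ and $x_1+x_2$ form a $[1\times3,2]$ $2$-PIR array code.

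Write $s=p/t$, so $s$ servers would be needed to hold the database without coding. The \emph{storage overhead} of the code is $tm/p=m/s$, its \emph{redundancy} is $m-s$, and its \emph{virtual server rate} is $k/m$. We define $\sigma(m,k)$ to be the infimum of the storage overheads of all $k$-PIR array codes over $\F$ with $m$ servers. For a rational number $s\geq1$, let $M(s,t,k)$ be the smallest $m$ for which there is a $[t\times m,st]$ $k$-PIR array code. Let $M^*(s,k)$ be the minimum of $M(s,t,k)$ over all $t$ such that $st$ is an integer.

Two earlier results frame our problem. The first is due to Blackburn and Etzion~\cite{BE}.

\begin{theorem}
\label{thm:BE}
Let $s>1$ be rational. The supremum of the virtual server rates of PIR array codes with $p/t=s$ is $(s+1)/(2s)$.
\end{theorem}

The second is due to Rao and Vardy~\cite{RV}, who credit Wootters with similar independent results. It concerns servers with a single cell.

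\begin{theorem}
\label{thm:RV}
For $k\geq3$, the redundancy $\rho$ of a binary $[1\times m,s]$ $k$-PIR array code satisfies $\rho(\rho-1)\geq2s$.
\end{theorem}

The codes behind Theorem~\ref{thm:BE} have a large storage overhead. Blackburn and Etzion point this out. They describe the main goal as understanding when array codes need fewer servers than codes with $t=1$, particularly at low storage overhead, and they leave this for future work. The number of servers needed at or near the best virtual server rate was later reduced in~\cite{CKYZ,ZWWG}, and further bounds and constructions appear in~\cite{KWZ,NY}. In particular, Kong, Wang and Zhang~\cite{KWZ} show that $\sigma(m,k)\geq m/(m-k+1)$, so the redundancy is at least $k-1$. For bounded storage overhead, the strongest earlier construction that we know of comes from local decoding. Yankovitz~\cite{Yan} constructed locally decodable codes of constant rate over large alphabets with polylogarithmically many queries. Linear codes with such parameters are $k$-PIR array codes on $k(\log k)^{O(1)}$ servers.

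Our main result is the following. Logarithms are natural, and constants implied by the $O$-notation are absolute unless we say otherwise.

\begin{theorem}
\label{thm:main}
For every finite field $\F$ and all integers $m\geq k\geq3$,
\begin{align*}
m\ln\sigma(m,k)&\geq k\ln k-k\ln\ln k-2k,\text{ and}\\
m\ln\sigma(m,k)&\leq k\ln k+2k\ln\ln k+O\!\left(k+\frac{k^2\ln k}{m}\right).
\end{align*}
\end{theorem}

So $\sigma(m,k)=k^{(1+o(1))k/m}$ whenever $k\to\infty$ and $m/k\to\infty$, with no further condition on their relative sizes. This range includes all codes of bounded storage overhead. Two consequences are given in Corollary~\ref{cor:main}. First, the least number of servers that achieves a fixed storage overhead $\sigma>1$ is
\[
(1+o(1))\frac{k\ln k}{\ln\sigma}.
\]
Second,
\[
M^*(s,k)\leq s+(1+o(1))k\ln k
\]
uniformly in $s$, with equality when $s/(k\ln k)\to\infty$. Thus the optimal redundancy of array codes stays bounded as $s$ grows, in contrast with Theorem~\ref{thm:RV}. As in Theorem~\ref{thm:BE}, the number $t$ of cells is allowed to be large. For fixed storage overhead it can be taken to be quasi-polynomial in $k$ (Remark~\ref{rem:t}). We are concerned only with storage, and do not try to minimise $t$ or the communication needed for the emulation.

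We now explain which ideas are new. The lower bound in Theorem~\ref{thm:main} is an adaptation of the sampling argument of Katz and Trevisan~\cite{KT}. A bound of similar shape is known for codes with locality and availability~\cite{TBF}. The argument observes that a random set containing a little more than a fraction $k^{-k/m}$ of the servers recovers almost every part. The main contribution of this paper is the matching construction. To meet the bound, such a random set must hold almost no redundant information, so the code has to behave almost like an MDS code. But it must also have very small recovering sets, which an MDS code does not have.

We store the database in Reed--Solomon codewords, and then make further small sets of servers into recovering sets by adding parity cells. An identity for complete homogeneous symmetric polynomials lets a few parity cells do this for a very large number of codewords at once. When the Reed--Solomon codes are repetition codes, this step reduces to the multicast sum used in coded caching~\cite{MN}, in the multi-access form of~\cite{BrEl,MKR}. We combine it with an ordinary parity check across several servers, similar to those used for availability in~\cite{WZL}.

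The construction allows the recovering sets to be prescribed, and they need not be disjoint. This gives results for batch array codes~\cite{IKOS,KWZ} and for locally decodable codes (Theorem~\ref{thm:ldc}). For the latter, the number of queries is reduced from polylogarithmic~\cite{Yan} to $O(\log m)$, where $m$ is the length. Our alphabets are, however, much larger than those of~\cite{Yan}.

For reference, the main notation is as follows.
\begin{enumerate}
\item $m$ is the number of servers, which are labelled $1,\ldots,m$.
\item $p$ is the number of parts, $t$ is the number of cells in a server, and $s=p/t$.
\item $k$ is the number of disjoint recovering sets required for each part.
\item $\sigma(m,k)$ is the optimal storage overhead for given $m$ and $k$.
\item $M^*(s,k)$ is the least number of servers for given $s$ and $k$.
\end{enumerate}

Section~\ref{sec:lower} contains the proof of the lower bound in Theorem~\ref{thm:main}, and Section~\ref{sec:upper} contains the constructions. The shared parity cells are described in Subsection~\ref{sec:parity}, and are assembled into array codes in Subsection~\ref{sec:general}. The proof of Theorem~\ref{thm:main} is completed in Subsection~\ref{sec:asymptotic}. Batch codes and locally decodable codes are treated in Subsection~\ref{sec:ldc}. Section~\ref{sec:conclude} lists some open problems.

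\section{Lower Bounds}
\label{sec:lower}

We first prove a bound with two free parameters (Theorem~\ref{thm:sampling}), and then choose these parameters (Theorem~\ref{thm:lower}). We apply the sampling argument of~\cite{KT} to only some of the servers, so that the bound remains useful when $m$ is very large compared with $k$.

\begin{theorem}
\label{thm:sampling}
Suppose there is a $[t\times m,p]$ $k$-PIR array code with $p/t=s$. For every integer $j$ with $1\leq j\leq m$ and every real number $c$ with $0<c\leq k$,
\[
s\leq m-j+\frac{j\,(c/k)^{k/j}}{1-e^{-c}}.
\]
\end{theorem}
\begin{proof}
Fix a set $J$ of $j$ servers, and let $W$ be the span of the cells of all the other servers. Choose a set $X$ of parts that forms a basis modulo $W$. Then $|X|\geq p-(m-j)t$. Put $\xi=(c/k)^{k/j}$, so $0<\xi\leq1$. Let $E$ be a random subset of $J$ that contains each server independently with probability $\xi$, and let $V$ be the span of the cells of $E$.

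Let $x\in X$, and let $S_1,\ldots,S_k$ be disjoint sets that recover $x$. Write $j_i=|S_i\cap J|$, so $\sum_i j_i\leq j$. The $k$ events $S_i\cap J\subseteq E$ are independent, and each of them implies that $x\in W+V$. By convexity, the probability that none of them occurs is
\[
\prod_{i=1}^k(1-\xi^{j_i})\leq\exp\Bigl(-\sum_{i=1}^k\xi^{j_i}\Bigr)\leq\exp(-k\xi^{j/k})=e^{-c}.
\]
Since $X$ is independent modulo $W$, at most $\dim V\leq t|E|$ of its elements lie in $W+V$. Taking expectations gives $(1-e^{-c})|X|\leq tj\xi$. The theorem follows from the lower bound on $|X|$, on dividing by $t$.
\end{proof}

\begin{theorem}
\label{thm:lower}
Let $k\geq3$. Every $[t\times m,p]$ $k$-PIR array code with $p/t=s$ satisfies
\[
m\ln(m/s)\geq k(\ln k-\ln\ln k-2).
\]
\end{theorem}
\begin{proof}
Write $L_0$ for the right hand side. Since $s\leq m$, we may assume that $L_0>0$. Put $L=k\ln\bigl(k/(2\ln k)\bigr)-2$. Then $L\leq k\ln k$, and
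\[
L-L_0=(2-\ln2)k-2\geq k/2.
\]
Apply Theorem~\ref{thm:sampling} with $j=\min\{m,k^2\}$ and $c=2\ln k$. We have $-\ln(1-e^{-c})\leq2/k^2\leq2/j$, and so
\begin{equation}
\label{eq:s}
s\leq m-j+je^{-L/j}.
\end{equation}

If $j=m$, then~\eqref{eq:s} gives $m\ln(m/s)\geq L\geq L_0$. If $j=k^2$, then~\eqref{eq:s} gives
\[
m\ln(m/s)\geq m-s\geq j(1-e^{-L/j})\geq L-\frac{L^2}{2j}\geq L-\frac{(\ln k)^2}{2}.
\]
This is at least $L_0$, because $(\ln k)^2\leq k$.
\end{proof}

\section{Upper Bounds on the Storage Overhead}
\label{sec:upper}

Our codes are first built over a large finite extension $\K$ of $\F$, and have two kinds of cells. Those of the first kind hold values of polynomials of low degree, and account for nearly all the storage. Those of the second kind are shared parity cells. The coefficients of the stored polynomials are $\K$-linear combinations of the parts.

To define the parity cells we use a classical identity from the theory of divided differences. The complete homogeneous symmetric polynomials $h_j$ are given by
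\begin{equation}
\label{eq:h}
\sum_{j\geq0}h_j(u_1,\ldots,u_R)Z^j=\prod_{i=1}^R\frac{1}{1-u_iZ}.
\end{equation}
For a polynomial $g(Y)=\sum_jg^{(j)}Y^j$ and elements $u_1,\ldots,u_R\in\K$, write
\[
\langle g;u_1,\ldots,u_R\rangle=\sum_jg^{(j)}h_j(u_1,\ldots,u_R).
\]

\begin{lemma}
\label{lem:h}
If all the $u_i$ are zero, then $\langle g;u_1,\ldots,u_R\rangle=g(0)$. If they are not all zero, and the non-zero ones are distinct, then $\langle g;u_1,\ldots,u_R\rangle$ is a $\K$-linear combination of the values $g(u_i)$ with $u_i\neq0$.
\end{lemma}
\begin{proof}
The first statement is immediate. For the second, let $I=\{i:u_i\neq0\}$. By partial fractions, the right hand side of~\eqref{eq:h} equals $\sum_{i\in I}\lambda_i/(1-u_iZ)$, where $\lambda_i=\prod_{l\in I\setminus\{i\}}u_i/(u_i-u_l)$. So $h_j(u_1,\ldots,u_R)=\sum_{i\in I}\lambda_iu_i^j$ for all $j\geq0$. Hence $\langle g;u_1,\ldots,u_R\rangle=\sum_{i\in I}\lambda_ig(u_i)$.
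\end{proof}

In the next two subsections $R$, $w$, $n$ and $d$ are positive integers with $d\leq n$. The Reed--Solomon codewords will have length $n+1$ and dimension $d$, and the recovering sets will have size $R+w$.

\subsection{Parity Cells Shared by Many Codewords}
\label{sec:parity}

We start with a small example. Identify a set $U$ of servers with a subset of $\K$. Suppose that for each $a\in U$ there is a polynomial $g_a(Y)=\alpha_a+\beta_aY$, and that every server $b\in U\setminus\{a\}$ stores $g_a(b-a)$. So server $a$ stores nothing about $g_a$. Let one further server store the three sums $\sum_a\alpha_a$, $\sum_a\beta_a$ and $\sum_aa\beta_a$. For any $b\in U$, these sums determine
\[
\sum_{a\in U}g_a(b-a)=\alpha_b+\sum_{a\neq b}g_a(b-a).
\]
So server $b$ and the further server together recover $\alpha_b$. Three cells have created $|U|$ recovering sets, however large $U$ is.

To generalise this, we replace points on a line by hyperplanes. Let $U$ be a set of $n+R$ servers. A \emph{labelling} of $U$ assigns a vector $v_b\in\K^{R+1}$ to each $b\in U$. For an $R$-subset $F=\{b_1<\cdots<b_R\}$ of $U$, define a linear form on $\K^{R+1}$ by
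\[
\varphi_F(v)=\det(v,v_{b_1},\ldots,v_{b_R}).
\]
We identify $\varphi_F$ with its vector of coefficients, so that $\varphi_F(v)=\varphi_F\cdot v$. Note that $\varphi_F(v_b)=0$ for $b\in F$. The labelling is \emph{generic} if, for every $R$-subset $F$, the $n$ values $\varphi_F(v_b)$ with $b\in U\setminus F$ are non-zero and distinct.

\begin{construction}[the parity cells]
\label{con:parity}
Let $U$, $T$ and $\{z\}$ be disjoint sets of servers with $|U|=n+R$ and $|T|=w$, and fix a generic labelling of $U$. Suppose that for each $R$-subset $F$ of $U$ and each $a\in T$ we are given a polynomial $g_{F,a}$ of degree less than $d$, such that
\begin{itemize}
\item server $a$ stores $g_{F,a}(0)$, and
\item each server $b\in U\setminus F$ stores $g_{F,a}(\varphi_F(v_b))$.
\end{itemize}
For every monomial $\mu$ of degree less than $d$ in $R+1$ variables, add to server $z$ the cell
\[
c_\mu=\sum_F\sum_{a\in T}\mu(\varphi_F)\,g_{F,a}^{(\deg\mu)}.
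\]
The number of cells added is $\binom{R+d}{R+1}$.
\end{construction}

\begin{theorem}
\label{thm:parity}
In Construction~\ref{con:parity}, let $G$ be an $R$-subset of $U$ and let $a_0\in T$. Then the set $G\cup(T\setminus\{a_0\})\cup\{z\}$ recovers $g_{G,a_0}(0)$.
\end{theorem}
\begin{proof}
Let $G=\{b_1,\ldots,b_R\}$, and let $X$ be a vector of $R+1$ variables. Define scalars $\lambda_\mu\in\K$ by
\[
\sum_{j=0}^{d-1}h_j(X\cdot v_{b_1},\ldots,X\cdot v_{b_R})=\sum_\mu\lambda_\mu\,\mu(X).
\]
The $j$th term on the left is homogeneous of degree $j$, so it equals the sum of the terms on the right with $\deg\mu=j$. Substituting $X=\varphi_F$ for each $F$, we find that
\begin{equation}
\label{eq:sum}
\sum_\mu\lambda_\mu c_\mu=\sum_F\sum_{a\in T}\bigl\langle g_{F,a};\varphi_F(v_{b_1}),\ldots,\varphi_F(v_{b_R})\bigr\rangle.
\end{equation}
Server $z$ recovers the left hand side of~\eqref{eq:sum}.

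Consider a term on the right with $F\neq G$. The value $\varphi_F(v_b)$ is zero for $b\in G\cap F$. The set $G\setminus F$ is not empty, and the values $\varphi_F(v_b)$ for $b\in G\setminus F$ are non-zero and distinct. By Lemma~\ref{lem:h}, the term is a linear combination of the cells $g_{F,a}(\varphi_F(v_b))$ with $b\in G\setminus F$. So it is recovered by $G$.

By Lemma~\ref{lem:h} again, a term with $F=G$ equals $g_{G,a}(0)$, which is stored by server $a$. Thus $G\cup(T\setminus\{a_0\})$ recovers every term on the right of~\eqref{eq:sum} other than $g_{G,a_0}(0)$, and the theorem follows.
\end{proof}

Construction~\ref{con:parity} therefore creates $w\binom{n+R}{R}$ recovering sets. The number of cells that it adds per recovering set is
\begin{equation}
\label{eq:gamma}
\gamma=\frac{\binom{R+d}{R+1}}{w\binom{n+R}{R}}
=\frac{d}{w(R+1)}\prod_{i=1}^R\frac{d+i}{n+i}
\leq\frac{d}{w(R+1)}\left(\frac{d+R}{n+R}\right)^R.
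\end{equation}
When $d$ is much larger than $R$, the last fraction is close to the rate of the Reed--Solomon code. So each part can be given about $(n/d)^R$ recovering sets at little cost. This is the reason that the lower bound of Section~\ref{sec:lower} can be met.

\subsection{A General Construction}
\label{sec:general}

Let $\cS$ be a family of subsets of $\{1,\ldots,m\}$. We say that an array code \emph{realises} $\cS$ if for every part $x_i$ there is a permutation $\pi$ of the servers such that $\pi(S)$ recovers $x_i$ for all $S\in\cS$. A code that realises a family of $k$ disjoint sets is a $k$-PIR array code.

To realise $\cS$, we store codewords in all positions and with all choices of evaluation points. Almost all the required recovering sets can then be arranged into groups to which Construction~\ref{con:parity} applies.

We need a little more notation. A non-empty set $\Pi$ of permutations of $\{1,\ldots,m\}$ is \emph{$r$-wise uniform} if the image of any sequence of $r$ distinct elements, under a uniformly random member of $\Pi$, is uniformly distributed over all such sequences. The set of all permutations is an example, and the reader may take $\Pi$ to be this set everywhere except in Remark~\ref{rem:t}. Let $Q=|\K|$, suppose that $Q>n$, and put
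\[
\Delta=Q^{R(n+R+1)},\qquad\eta=\frac{n(n+1)}{Q}\binom{n+R}{R}.
\]

\begin{construction}[a code realising $\cS$]
\label{con:general}
Let $N=\{1,\ldots,n+1\}$, and let $\cS$ be a non-empty family of $(R+w)$-subsets of $\{1,\ldots,m\}\setminus N$. For each $S\in\cS$, fix a partition $S=F_S\cup T_S\cup\{z_S\}$ with $|F_S|=R$ and $|T_S|=w-1$. Let $\Pi$ be an $(n+1+R+w)$-wise uniform set of permutations.

\emph{Step 1.} For each $\pi\in\Pi$ and each sequence $y=(y_1,\ldots,y_{n+1})$ of distinct elements of $\K$, create $\Delta$ \emph{words}. Every word has $d$ parts of its own. Let $f$ be the polynomial of degree less than $d$ whose values at $y_1,\ldots,y_d$ are these parts. For each $i\in N$, server $\pi(i)$ stores $f(y_i)$.

\emph{Step 2.} A \emph{request} consists of a word, an index $i\leq d$ and a set $S\in\cS$. It asks that $\pi(S)$ should recover the part $f(y_i)$. Its \emph{type} is
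\[
(a,A,F,T',z,u)=\bigl(\pi(i),\,\pi(N\setminus\{i\}),\,\pi(F_S),\,\pi(T_S),\,\pi(z_S),\,u\bigr),
\]
where $u:A\to\K$ is given by $u(\pi(l))=y_l-y_i$. In a type, the sets $\{a\}$, $A$, $F$, $T'$ and $\{z\}$ are disjoint and have sizes $1$, $n$, $R$, $w-1$ and $1$, and $u$ is an injection into $\K\setminus\{0\}$.

Every tuple with these properties is the type of the same number of requests. Indeed, fix $i$ and $S$. By the uniformity of $\Pi$, the number of $\pi\in\Pi$ that give the first five entries does not depend on the tuple. For each such $\pi$, exactly $Q$ sequences $y$ give the function $u$, and there are $\Delta$ words for each of them. So the number of requests of each type is $\nu\Delta$ for some positive integer $\nu$.

\emph{Step 3.} For every choice of disjoint sets $U$, $T$ and $\{z\}$ with $|U|=n+R$ and $|T|=w$, and for every generic labelling of $U$, form $\nu$ \emph{groups} of requests. For each $R$-subset $F$ of $U$ and each $a\in T$, such a group contains one request of type
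\[
(a,\,U\setminus F,\,F,\,T\setminus\{a\},\,z,\,u_F),\qquad\text{where }u_F(b)=\varphi_F(v_b).
\]
No request is used in more than one group. (Lemma~\ref{lem:groups} below shows that this is possible.)

If the request chosen for $(F,a)$ has polynomial $f$ and index $i$, put $g_{F,a}(Y)=f(Y+y_i)$. By Step~1, server $a$ stores $g_{F,a}(0)$, and each $b\in U\setminus F$ stores $g_{F,a}(u_F(b))$. So we may apply Construction~\ref{con:parity} to each group. For each request that belongs to no group, add a cell holding the requested part to server $\pi(z_S)$.

\emph{Step 4.} Take $m$ copies of the resulting scheme, on disjoint sets of parts, and shift the server labels of the $j$th copy cyclically by $j$. All servers now have the same number of cells. Finally, fix a basis of $\K$ over $\F$, and replace each part and each cell by its coordinates in this basis.
\end{construction}

\begin{lemma}
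\label{lem:groups}
The groups in Step~3 can be formed, and the proportion of requests that belong to no group is at most $\eta$.
\end{lemma}
\begin{proof}
Fix a type $(a,A,F,T',z,u)$. A group needs a request of this type only if it has $U=A\cup F$, $T=T'\cup\{a\}$ and the same $z$, and its labelling satisfies $u_F=u$. It then needs exactly one such request.

We count these labellings. There are at most $Q^{R(R+1)}$ choices for the labels on $F$, and they must give $\varphi_F\neq0$, since $u$ takes non-zero values. Each of the $n$ labels on $A$ must then satisfy the equation $\varphi_F(v_b)=u(b)$, which has $Q^R$ solutions. So there are at most $Q^{R(R+1)+Rn}=\Delta$ such labellings. Hence at most $\nu\Delta$ requests of this type are needed, and this many are available.

Now fix only $(a,A,F,T',z)$. There are at most $Q^n$ choices for $u$, so the number of requests whose type begins with these entries is at most
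\[
\nu\Delta Q^n=\nu Q^{(R+1)(n+R)}.
\]
This is $\nu$ times the number of labellings of $U$. The number of these requests that belong to groups is $\nu$ times the number of generic labellings. So it suffices to show that a uniformly random labelling fails to be generic with probability at most $\eta$.

A labelling fails to be generic only if $\varphi_F(v_b)=0$ or $\varphi_F(v_b-v_{b'})=0$, for some $R$-subset $F$ and some $b\in U\setminus F$ or distinct $b,b'\in U\setminus F$ respectively. There are $\binom{n+R}{R}\binom{n+1}{2}$ such conditions. Each says that a uniformly random square matrix over $\K$ is singular, which has probability at most $\sum_{i\geq1}Q^{-i}\leq2/Q$. The lemma follows from the union bound.
\end{proof}

\begin{theorem}
\label{thm:general}
Construction~\ref{con:general} gives an array code over $\F$ that realises $\cS$, and has storage overhead at most
\[
\frac{n+1}{d}+|\cS|(\gamma+\eta).
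\]
\end{theorem}
\begin{proof}
A request of type $(a,A,F,T',z,u)$ has $\pi(S)=F\cup T'\cup\{z\}$. If the request belongs to a group, this set recovers the requested part by Theorem~\ref{thm:parity}. Otherwise the part is stored on server $z$. So $\cS$ is realised after Step~3.

Suppose that there are $p_0$ parts at this stage. Step~1 uses $p_0(n+1)/d$ cells, and there are $p_0|\cS|$ requests. By~\eqref{eq:gamma}, the groups use $\gamma$ cells for each request they contain. The other requests use one cell each, and by Lemma~\ref{lem:groups} there are at most $\eta p_0|\cS|$ of them. So the ratio of cells to parts is at most the stated bound.

Step~4 does not change this ratio. It also preserves the property of realising $\cS$, because a cyclic shift is a permutation of the servers, and a $\K$-linear map is $\F$-linear in coordinates.
\end{proof}

The following form of the theorem is more convenient to apply.

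\begin{corollary}
\label{cor:general}
Let $R\geq2$, $w\geq1$ and $\ell\geq1$ be integers, and let $\theta>1$ be real. Let $\cS$ be a non-empty family of $(R+w)$-subsets of $\{1,\ldots,m\}$. Suppose that at least $\theta(\ell+1)R$ servers lie in no member of $\cS$. Then $\cS$ is realised by an array code over $\F$ with storage overhead at most
\[
\theta+\frac{\theta-1}{\ell}+\frac{2}{\ell R}+\frac{\ell\,|\cS|}{w\,\theta^R}.
\]
\end{corollary}
\begin{proof}
Put $d=\ell R$ and $n=\lceil\theta(\ell+1)R\rceil-R$. Then $n\geq d$, and
\[
n+1\leq\theta(\ell+1)R-R+2\leq\theta(\ell+1)R.
\]
So after relabelling the servers we may assume that no member of $\cS$ meets $N$. The first of these inequalities also gives
\[
\frac{n+1}{d}\leq\theta+\frac{\theta-1}{\ell}+\frac{2}{\ell R}.
\]
Since $n+R\geq\theta(d+R)$, we see from~\eqref{eq:gamma} that $\gamma\leq\frac{R}{R+1}\cdot\frac{\ell}{w\theta^R}$. Choose $\K$ large enough that $Q>n$ and $\eta\leq\frac{1}{R+1}\cdot\frac{\ell}{w\theta^R}$, and apply Theorem~\ref{thm:general}.
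\end{proof}

\subsection{The Asymptotic Storage Overhead}
\label{sec:asymptotic}

We now take $\cS$ to consist of $k$ disjoint sets that cover nearly all the servers.

\begin{theorem}
\label{thm:upper}
For all integers $m\geq k\geq3$,
\[
m\ln\sigma(m,k)\leq k\ln k+2k\ln\ln k+O\!\left(k+\frac{k^2\ln k}{m}\right).
\]
\end{theorem}
\begin{proof}
Put $\ell=\lceil\ln k\rceil$, so $\ell\geq2$, and put
\[
\kappa=k(1+1/\ell)+\ell(\ell+1)\sqrt{k}=k+O(k/\ln k).
\]
First suppose that $m<3\kappa$. Take $m$ parts, and store the $i$th part on servers $i+1,\ldots,i+k$ modulo $m$. This shows that $\sigma(m,k)\leq k$. So $m\ln\sigma(m,k)\leq m\ln k=O(k^2\ln k/m)$, as $m=O(k)$.

Now suppose that $m\geq3\kappa$, and put
\[
R=\lfloor m/\kappa\rfloor-1,\qquad w=\lceil R/\ell\rceil,\qquad\theta=(k\ell^2)^{1/R}.
\]
We have $R\geq2$, and so $\theta\leq\ell\sqrt{k}$. Therefore
\[
k(R+w)+\theta(\ell+1)R\leq\kappa R+k\leq\kappa(R+1)\leq m.
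\]
Hence we may apply Corollary~\ref{cor:general} to a family of $k$ disjoint sets of size $R+w$. We obtain a $k$-PIR array code whose storage overhead $\sigma$ satisfies
\[
\sigma\leq\theta+\frac{\theta-1}{\ell}+\frac{2}{\ell R}+\frac{1}{w\ell}
\leq\theta\left(1+\frac{1-1/\theta}{\ell}+\frac{2}{R}\right).
\]
As $1-1/\theta\leq\ln\theta$, it follows that $\ln\sigma\leq(1+1/\ell)\ln\theta+2/R$. So
\begin{equation}
\label{eq:Rsigma}
R\ln\sigma\leq(1+1/\ell)(\ln k+2\ln\ell)+2\leq\ln k+2\ln\ell+4.
\end{equation}
Finally, $m<\kappa(R+2)\leq2\kappa R$, and so
\begin{equation}
\label{eq:mR}
\frac{m}{R}\leq\kappa\left(1+\frac{2}{R}\right)\leq\kappa+\frac{4\kappa^2}{m}=k+O\!\left(\frac{k}{\ln k}+\frac{k^2}{m}\right).
\end{equation}
Since $\ln\ell=\ln\ln k+O(1)$, the theorem follows on multiplying~\eqref{eq:Rsigma} and~\eqref{eq:mR}.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}. They have the following consequences.

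\begin{corollary}
\label{cor:main}
Over any finite field, the following statements hold as $k\to\infty$.
\begin{enumerate}
\item[\emph{(i)}] If $m/k\to\infty$, then $\sigma(m,k)=k^{(1+o(1))k/m}$.
\item[\emph{(ii)}] Let $\sigma>1$ be fixed. The least number of servers in a $k$-PIR array code with storage overhead at most $\sigma$ is $(1+o(1))k\ln k/\ln\sigma$. So the largest virtual server rate of such a code is $(1+o(1))\ln\sigma/\ln k$.
\item[\emph{(iii)}] For every rational number $s\geq1$,
\[
M^*(s,k)-s\leq k\ln k+2k\ln\ln k+O(k).
\]
If $s/(k\ln k)\to\infty$, then $M^*(s,k)-s=(1+o(1))k\ln k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part~(i) is immediate from Theorem~\ref{thm:main}. The lower bound on the number of servers in Part~(ii) follows from Theorem~\ref{thm:lower}. For the upper bound, fix $\varepsilon>0$ and put $m=\lceil(1+\varepsilon)k\ln k/\ln\sigma\rceil$. By Part~(i), we have $\sigma(m,k)<\sigma$ when $k$ is large.

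For Part~(iii), put $\Lambda=k\ln k+2k\ln\ln k+Ck$. By Theorem~\ref{thm:upper}, we may choose the absolute constant $C>0$ so that $m\ln\sigma(m,k)<\Lambda$ for all $m\geq k\ln k$. Take $m=\lceil s+\Lambda\rceil$. Then there is a $[t\times m,p]$ $k$-PIR array code with
\[
p/t>me^{-\Lambda/m}\geq m-\Lambda\geq s.
\]
By placing several copies of this code on the same servers, we may assume that $st$ is an integer. Setting all but $st$ of the parts to zero shows that $M^*(s,k)\leq s+\Lambda+1$.

Conversely, let $m=M^*(s,k)$. By Theorem~\ref{thm:lower},
\[
m-s\geq s\ln(m/s)\geq\frac{s}{m}\,k(\ln k-\ln\ln k-2).
\]
If $s/(k\ln k)\to\infty$, then $s/m\to1$ by the upper bound just proved. This establishes Part~(iii).
\end{proof}

In particular, Part~(iii) and Theorem~\ref{thm:RV} show that binary codes satisfy $M^*(s,k)<M(s,1,k)$ for all integers $s\geq(\frac12+o(1))(k\ln k)^2$.

\begin{remark}
\label{rem:t}
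For fixed $\F$ and $\sigma$, the codes in Corollary~\ref{cor:main}(ii) can be chosen with $t\leq\exp(O((\ln k)^5))$. To see this, we use a theorem of Kuperberg, Lovett and Peled~\cite{KLP}: there is an absolute constant $c$ such that for all $1\leq r\leq m$ there is an $r$-wise uniform set of at most $(cm)^{cr}$ permutations of $\{1,\ldots,m\}$. Here $R+w=\Theta(\ln k)$, $\theta=O(1)$ and $n=O((\ln k)^2)$, so we may take $\ln|\Pi|=O((\ln k)^3)$. The condition on $Q$ in the proof of Corollary~\ref{cor:general} can be met with $\ln Q=O((\ln k)^2)$. Step~1 creates at most $|\Pi|Q^{n+1}\Delta$ words, and $t$ is at most $\sigma d\,[\K:\F]$ times this number.
\end{remark}

\subsection{Batch Array Codes and Locally Decodable Codes}
\label{sec:ldc}

An array code has the \emph{$k$-batch property} if for any $k$ parts, with repetition allowed, there are $k$ pairwise disjoint sets of servers that recover them respectively. This implies the $k$-PIR property.

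For the next definition, regard the parts as taking values in $\F$. An array code is then an $\F$-linear code of length $m$ over the alphabet $\F^t$, and its rate is the reciprocal of its storage overhead. It is \emph{$(q,\delta)$-locally decodable} if for each $i$ there is a randomised algorithm that reads at most $q$ servers, and outputs $x_i$ with probability at least $2/3$ whenever the contents of at most $\delta m$ servers have been altered.

Both properties follow from having recovering sets that tolerate erasures, and Corollary~\ref{cor:general} provides such sets.

\begin{theorem}
\label{thm:ldc}
Let $\F$ be a finite field.
\begin{enumerate}
\item[\emph{(i)}] For every $\varepsilon>0$ there are constants $C,\delta>0$ with the following property. For all sufficiently large $m$ there is an array code over $\F$, with $m$ servers and storage overhead at most $1+\varepsilon$, that is $(C\ln m,\delta)$-locally decodable and has the $k$-batch property for all $k\leq m/(C\ln m)$.
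\item[\emph{(ii)}] Fix $\sigma>1$ and $\delta>0$, and consider array codes with $m$ servers and storage overhead at most $\sigma$. The $k$-batch property implies that $k=O(m/\ln m)$, and $(q,\delta)$-local decodability implies that $q=\Omega(\ln m)$. The implied constants depend only on $\sigma$ and $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For Part~(i), put $\theta=1+\varepsilon/4$. Since $(9/\alpha)^\alpha\to1$ as $\alpha\to0$, we may fix $\alpha\in(0,1)$ with $(9/\alpha)^\alpha\leq\theta^{1/2}$. Put
\[
\delta=\alpha/36,\qquad R=\lceil4\ln m/\ln\theta\rceil,\qquad\tau=\lfloor\alpha R\rfloor,\qquad B=R+1+\tau.
\]
Note that $B\leq3R$. When $m$ is large, we can choose disjoint sets of $B$ servers, which we call \emph{blocks}, that cover at least $m/2$ servers and leave at least $2\theta R$ servers uncovered. Let $\cS$ consist of all $(R+1)$-subsets of the blocks. Then
\[
|\cS|\leq m\binom{3R}{\tau}\leq m(9/\alpha)^{\alpha R}\leq m\theta^{R/2}.
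\]
By Corollary~\ref{cor:general} with $w=\ell=1$, the family $\cS$ is realised with storage overhead at most
\[
2\theta-1+\frac2R+m\theta^{-R/2}\leq1+\frac{\varepsilon}{2}+\frac2R+\frac1m,
\]
which is at most $1+\varepsilon$ when $m$ is large.

Fix a part $x_i$, and let $\pi$ be the corresponding permutation. Let $P$ be the image under $\pi$ of a uniformly random block. The set $P$ still recovers $x_i$ after any $\tau$ of its servers are removed. Let $D$ be any set of at most $\delta m$ servers. There are at least $m/(2B)$ blocks, so the expected size of $P\cap D$ is at most $2\delta B\leq\alpha R/6<(\tau+1)/6$. By Markov's inequality,
\begin{equation}
\label{eq:markov}
\Pr\bigl[\,|P\cap D|<(\tau+1)/2\,\bigr]\geq2/3.
\end{equation}

To decode $x_i$, read the servers in $P$, find a database whose encoding disagrees with them on as few servers as possible, and output its $i$th part. Two databases with different values of $x_i$ have encodings that differ on at least $\tau+1$ servers of $P$. So the output is correct whenever fewer than $(\tau+1)/2$ servers of $P$ have been altered. By~\eqref{eq:markov}, the code is $(B,\delta)$-locally decodable.

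Next, let $k\leq\delta m/B$, and choose recovering sets for $k$ given parts one at a time, each of size at most $B$. At each stage, let $D$ be the set of servers already used. By~\eqref{eq:markov}, some choice of $P$ for the next part meets $D$ in at most $\tau$ servers, and we use $P\setminus D$. So the code has the $k$-batch property. Since $B\leq3R$, Part~(i) follows for a suitable constant $C$.

For Part~(ii), Theorem~\ref{thm:lower} shows that a $k$-PIR array code with $k\geq3$ and storage overhead at most $\sigma$ has $k(\ln k-\ln\ln k-2)\leq m\ln\sigma$. So $k=O(m/\ln m)$, which proves the first claim. For the second, it suffices to show that a $(q,\delta)$-locally decodable array code has more than $\delta m/q$ disjoint recovering sets for each part. We use a standard argument from~\cite{KT}.

Take a maximal family of disjoint sets of size at most $q$ that recover $x_i$, and let $D$ be their union. Suppose that $|D|\leq\delta m$. Encode a uniformly random database, and replace the contents of $D$ by zeros. Once the random choices of the decoder are fixed, any run of the decoder reveals only the contents of at most $q$ servers outside $D$. By maximality these servers do not recover $x_i$, so $x_i$ is uniformly distributed given their contents. Hence the decoder succeeds with probability at most $1/2$ on average, a contradiction. So $|D|>\delta m$, and the family has more than $\delta m/q$ members.
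\end{proof}

\section{Conclusions and Problems for Future Research}
\label{sec:conclude}

We have determined the optimal storage overhead of a $k$-PIR array code on $m$ servers, up to a factor $1+o(1)$ in its logarithm, whenever $k$ and $m/k$ tend to infinity. This gives the asymptotic value of the best virtual server rate at any fixed storage overhead. It also shows that the optimal redundancy for large $s$ is asymptotic to $k\ln k$. The same construction gives batch array codes, and linear locally decodable codes over large alphabets, whose parameters have the optimal order of magnitude at constant rate.

Two problems that remain open are the following.
\begin{enumerate}
\item For $m\geq k\ln k$, the two bounds in Theorem~\ref{thm:main} differ by $O(k\ln\ln k)$. What is the second-order term? In particular, is it true that $M^*(s,k)\leq s+k\ln k+O(k)$ for all $s$?
\item Our codes have too many cells to be used in practice. Theorem~\ref{thm:RV} shows that $t$ cannot always be reduced to $1$. Can the number of servers in Corollary~\ref{cor:main}(ii) be attained with $t$ polynomial in $k$? More generally, how quickly does $M(s,t,k)$ approach $M^*(s,k)$ as $t$ grows?
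\end{enumerate}

\end{document}
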